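\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\cc}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\otm}{\otimes_{\min}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Products of matrix spectral metric spaces]{A short proof of the product theorem for matrix spectral metric spaces}
\author{Claude}
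\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kaad's theorem that minimal tensor products preserve matrix compact quantum metric spaces and that external products preserve matrix spectral metric spaces. Both defining conditions follow from a single inequality for tensor products of unital completely positive maps, and compression reduces this inequality to the case of matrix states. An example on the CAR algebra shows that the theorem fails for ordinary spectral metric spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Connes observed that a spectral triple measures distances between the states of its coordinate algebra, \cite{Con}. Rieffel's compact quantum metric spaces describe the situation where a distance of this kind induces the weak-$*$-topology, \cite{Rie}, and a unital spectral triple with this property is known as a spectral metric space. The role of the Cartesian product is played by the external product of Baaj and Julg, \cite{BaJu}. In \cite{Kaa}, Kaad raised the following question:
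\medskip

\emph{Is the class of spectral metric spaces closed under external products?}
\medskip

He obtained a positive answer for the subclass of \emph{matrix} spectral metric spaces. These are defined by two conditions, both uniform in the matrix size: a bound on the diameter, and the existence of arbitrarily accurate finite dimensional approximations.

\begin{thm}[Kaad]\label{t:main}
If two unital spectral triples are matrix spectral metric spaces, then so is their external product.
\end{thm}

The purpose of this paper is to give a simpler proof of this theorem and of its versions for operator systems, \cite[Theorems 6.1 and 6.2]{Kaa}. No result from \cite{Kaa} is used.

The original proof begins by developing a theory of tensor products of operator seminorms, and it identifies these seminorms for spectral triples, \cite[Section 4]{Kaa}. The diameter and the approximations are then handled by separate arguments, \cite[Section 6]{Kaa}. The identification and both of these arguments rely on a formula for the minimal norm as a supremum over all matrix states.

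Two observations make most of this unnecessary. First, a bound on the diameter is the same thing as an approximation of rank one. Ranks multiply under tensor products, so the diameter needs no argument of its own. Second, the maps which make up an approximation may be compressed to finite dimensional subspaces, and then they are themselves matrix states. We can therefore slice with the very maps that we wish to compare, and the estimate becomes one application of the triangle inequality. This requires neither the tensor product seminorms, nor their identification, nor the norm formula. It also covers the larger domain of \cite[Theorem 6.2]{Kaa} at no extra cost.

The resulting inequality, Proposition \ref{p:close}, is a matrix version of the upper bound of D'Andrea and Martinetti for the spectral distance between product states, \cite[Theorem 5(i)]{DAMa}. We follow their argument. In particular, the splitting of a difference of tensor products into two terms and the use of the grading in Lemma \ref{l:partial} appear in \cite[Section 4]{DAMa}, as well as in \cite{Kaa}. The rank one member of a family of approximations has been used to bound the diameter in concrete examples, see \cite[Section 5.4]{Kaa} and \cite[Section 3]{AuKy}. Related distances between unital completely positive maps are studied in \cite{ABELO}.

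Austad and Kyed recently showed that the free group on two generators gives a spectral metric space which is not a matrix spectral metric space, and they gave a product criterion in which only one factor is assumed to be matricial, \cite{AuKy}. To our knowledge the question above has remained open. In the last section, which is not needed for Theorem \ref{t:main}, we answer it in the negative.

\begin{thm}\label{t:counter}
There is a spectral metric space whose external product with itself is not a spectral metric space.
\end{thm}

\subsection{Standing conventions}
We write $B(H)$ for the bounded operators on a Hilbert space $H \neq \{0\}$. Tensor products of Hilbert spaces are completed, and other undecorated tensor products are algebraic. The abbreviation ucp stands for unital completely positive.

A \emph{matrix over} a vector space $\cX$ is an element of $M_s(\cX)$ for some $s \geq 1$. Linear maps are applied to matrices entry by entry, and operators on $H$ act diagonally on $H^{\oplus s}$, in both cases without change of notation. A matrix of $(n \times n)$-blocks in $M_s(M_n(\cX))$ is read as an element of $M_{sn}(\cX)$.

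\section{Preliminaries}

\subsection{Operator systems}
An \emph{operator system} $\cX$ is a $*$-invariant subspace of a unital $C^*$-algebra which contains the unit. It need not be closed, and we denote its closure by $X$. Given a second operator system $\cY$, we place $\cX \ot \cY$ inside the minimal tensor product of the ambient $C^*$-algebras and denote its closure by $X \otm Y$.

We use two textbook facts, see \cite[Chapters 3 and 12]{Pau}.
\begin{enumerate}
\item[(F1)] A unital linear map between operator systems is completely positive if and only if it is completely contractive.
\item[(F2)] If $\alpha : \cX \to \cX'$ and $\beta : \cY \to \cY'$ are ucp, then $\alpha \ot \beta$ extends to a ucp map $X \otm Y \to X' \otm Y'$. It is completely isometric when $\alpha$ and $\beta$ are.
\end{enumerate}

A \emph{matrix state} is a ucp map with values in some $M_n(\cc)$. Matrix states $\varphi : \cY \to M_n(\cc)$ and $\psi : \cX \to M_m(\cc)$ give the ucp \emph{slice maps}
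\[
1 \ot \varphi : X \otm Y \to M_n(X) \qquad \text{and} \qquad \psi \ot 1 : X \otm Y \to M_m(Y).
\]

\subsection{Matrix compact quantum metric spaces}
We recall the definitions from \cite[Sections 4 and 5]{Kaa}. A \emph{Lipschitz operator seminorm} on $\cX$ is a family of $*$-invariant seminorms on the spaces $M_s(\cX)$, all denoted by $\bL$, which vanish on scalar matrices and satisfy
\[
\bL(x \oplus y) = \max\{\bL(x),\bL(y)\} \qquad \text{and} \qquad \bL(v x w) \leq \|v\| \, \bL(x) \, \|w\|
\]
for scalar matrices $v$ and $w$. These axioms play no part in the proofs below. For $x \in M_s(\cX)$ we let $\|[x]\|$ denote the distance from $x$ to the scalar matrices $M_s(\cc)$.

Let us call two ucp maps $\alpha,\alpha' : \cX \to B(F)$ \emph{$\ep$-close} when
\[
\|\alpha(x) - \alpha'(x)\| \leq \ep \, \bL(x) \qquad \text{for all matrices $x$ over $\cX$}.
\]
A \emph{matricial $\ep$-approximation} is a pair $(\iota,\Phi)$ of $\ep$-close ucp maps such that $\iota$ is completely isometric and $\Phi(\cX)$ is finite dimensional. We call $\dim \Phi(\cX)$ its \emph{rank}. In \cite{Kaa} the codomain may be any operator system. This is equivalent, since the ambient $C^*$-algebra has a faithful unital representation on some Hilbert space $F$.

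\begin{dfn}\label{d:mcqms}
The pair $(\cX,\bL)$ is a \emph{matrix compact quantum metric space} when
\begin{enumerate}
\item it has \emph{uniformly finite diameter}: there is a constant $C$ with $\|[x]\| \leq C \, \bL(x)$ for all matrices $x$ over $\cX$;
\item it has a matricial $\ep$-approximation for every $\ep > 0$.
\end{enumerate}
\end{dfn}

\subsection{Spectral metric spaces}
A \emph{unital spectral triple} $(\cA,H,D)$ consists of a separable Hilbert space $H$, a $*$-subalgebra $\cA \subseteq B(H)$ containing the identity, and a selfadjoint operator $D$ with compact resolvent. Each $a \in \cA$ must preserve the domain of $D$, and $[D,a]$ must extend to a bounded operator $d(a)$. The triple is \emph{even} when it comes with a selfadjoint unitary $\gamma$ which commutes with $\cA$ and anticommutes with $D$, and \emph{odd} otherwise.

The formula $\bL_D(a) := \|d(a)\|$, for matrices $a$ over $\cA$, defines a Lipschitz operator seminorm. The triple is a \emph{matrix spectral metric space} when $(\cA,\bL_D)$ is a matrix compact quantum metric space.

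\section{External products of compact quantum metric spaces}\label{s:cqms}
In this section $(\cX,\bL)$, $(\cY,\bK)$ and $(\cZ,\bM)$ are operator systems with Lipschitz operator seminorms, and $\cZ \subseteq X \otm Y$. We start by expressing the diameter condition in terms of approximations.

\begin{lemma}\label{l:rankone}
The pair $(\cX,\bL)$ has uniformly finite diameter if and only if it has a matricial $C$-approximation of rank one for some $C > 0$.
\end{lemma}
\begin{proof}
The ucp maps of rank one are the maps $\Phi = \omega(\cdot) 1$ with $\omega$ a state. For such a map, any unital complete isometry $\iota$ and any matrix $x$ over $\cX$, we have $\|\iota(x) - \Phi(x)\| = \|x - \omega(x)\|$. The lemma now follows from the inequalities
\[
\|[x]\| \leq \|x - \omega(x)\| \leq 2 \, \|[x]\| .
\]
The first holds because $\omega(x)$ is a scalar matrix. The second holds because the map $x \mapsto x - \omega(x)$ annihilates scalar matrices and has norm at most two.
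\end{proof}

The three seminorms are related by the following condition.

\begin{dfn}\label{d:slices}
We say that $\bM$ \emph{dominates slices} with constant $E > 0$ when the following holds for all matrices $z$ over $\cZ$ and all matrix states $\varphi$ on $\cY$ and $\psi$ on $\cX$: the slices $(1 \ot \varphi)(z)$ and $(\psi \ot 1)(z)$ have entries in $\cX$ and $\cY$, respectively, and
\begin{equation}\label{eq:slices}
\bL\big( (1 \ot \varphi)(z) \big) \leq E \, \bM(z), \qquad \bK\big( (\psi \ot 1)(z) \big) \leq E \, \bM(z) .
\end{equation}
\end{dfn}

\begin{prop}\label{p:close}
Suppose that $\bM$ dominates slices with constant $E$. If the ucp maps $\alpha,\alpha' : \cX \to B(F)$ are $\ep$-close and the ucp maps $\beta,\beta' : \cY \to B(G)$ are $\delta$-close, then $\alpha \ot \beta$ and $\alpha' \ot \beta'$ are $E(\ep + \delta)$-close on $\cZ$.
\end{prop}
\begin{proof}
Let $p \in B(F)$ and $q \in B(G)$ run through the nonzero projections of finite rank. Since $p \ot q \to 1$ strongly, the norm of a matrix $T$ over $B(F \ot G)$ is the supremum of the norms of $(p \ot q) T (p \ot q)$. The compressions of our four maps to $pF$ and $qG$ are again ucp and satisfy the same hypotheses. We may therefore assume that $F$ and $G$ are finite dimensional, so that the four maps are matrix states.

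Let $z$ be a matrix over $\cZ$ and put $x := (1 \ot \beta)(z)$ and $y := (\alpha' \ot 1)(z)$. Up to the flip of $F$ and $G$,
\[
(\alpha \ot \beta)(z) - (\alpha' \ot \beta')(z) = (\alpha - \alpha')(x) + (\beta - \beta')(y) .
\]
Indeed, this is clear for elementary tensors, and both sides are linear and continuous in $z$. By \eqref{eq:slices}, the right hand side has norm at most
\[
\ep \, \bL(x) + \delta \, \bK(y) \leq E (\ep + \delta) \, \bM(z) . \qedhere
\]
\end{proof}

\begin{thm}\label{t:tensor}
If $(\cX,\bL)$ and $(\cY,\bK)$ are matrix compact quantum metric spaces and $\bM$ dominates slices, then $(\cZ,\bM)$ is a matrix compact quantum metric space.
\end{thm}
\begin{proof}
Let $(\iota,\Phi)$ and $(\kappa,\Psi)$ be matricial $\ep$-approximations of $(\cX,\bL)$ and $(\cY,\bK)$, of ranks $r$ and $r'$. By (F2) and Proposition \ref{p:close}, the pair $(\iota \ot \kappa, \Phi \ot \Psi)$ is a matricial $2E\ep$-approximation of $(\cZ,\bM)$. Its rank is at most $rr'$, since $\Phi \ot \Psi$ takes values in the closed subspace $\Phi(\cX) \ot \Psi(\cY)$.

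Taking $\ep$ arbitrarily small gives condition (2) of Definition \ref{d:mcqms}. Taking $\ep$ large and $r = r' = 1$ gives condition (1), by Lemma \ref{l:rankone}.
\end{proof}

\begin{remark}
The suprema over $\varphi$ and $\psi$ of the left hand sides in \eqref{eq:slices} are, by definition, the seminorms $\bL \ot 1$ and $1 \ot \bK$ of \cite{Kaa}. For $\cZ = \cX \ot \cY$, Theorem \ref{t:tensor} is thus exactly \cite[Theorem 6.1]{Kaa}. Taking for $\cZ$ the set of all elements of $X \otm Y$ whose slices have entries in $\cX$ and $\cY$, with both suprema finite, we get \cite[Theorem 6.2]{Kaa}.
\end{remark}

\section{External products of spectral metric spaces}\label{s:spectral}
Let $(\cA_1,H_1,D_1)$ and $(\cA_2,H_2,D_2)$ be unital spectral triples with derivations $d_1$ and $d_2$, and with gradings $\gamma_1$ and $\gamma_2$ where these exist. Their external product is the unital spectral triple $(\cA_1 \ot \cA_2, H, D_1 \times D_2)$ defined as follows, \cite{BaJu}. If the first triple is even, then $H = H_1 \ot H_2$ and $D_1 \times D_2$ is the closure of
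\[
D_1 \ot 1 + \gamma_1 \ot D_2 .
\]
If only the second triple is even, the roles of the two factors are exchanged. If both are odd, then $\cA_1 \ot \cA_2$ acts diagonally on $H = (H_1 \ot H_2)^{\oplus 2}$ and $D_1 \times D_2$ is the closure of
\[
\begin{pmatrix} 0 & D_1 \ot 1 + i \ot D_2 \\ D_1 \ot 1 - i \ot D_2 & 0 \end{pmatrix} .
\]
In each case the operator system structure on $\cA_1 \ot \cA_2$ is the minimal one.

\begin{lemma}\label{l:partial}
Let $z$ be a matrix over $\cA_1 \ot \cA_2$ and put $x := (d_1 \ot 1)(z)$ and $y := (1 \ot d_2)(z)$. Then
\[
\max\{ \|x\|, \|y\| \} \leq \bL_{D_1 \times D_2}(z) \leq \|x\| + \|y\| .
\]
\end{lemma}
\begin{proof}
Since $2x$ and $2uy$ are the sum and the difference of $x + uy$ and $x - uy$, it suffices to find a unitary $u$ with $\bL_{D_1 \times D_2}(z) = \max_{\pm} \|x \pm u y\|$. If both triples are odd, the commutator of $D_1 \times D_2$ and $z$ is off-diagonal with corners $x \pm i y$, and $u = i$ works. Otherwise we may assume by symmetry that the first triple is even, and we take $u = \gamma_1 \ot 1$. The commutator is then $x + uy$, and conjugation by $u$ turns it into $-(x - uy)$.
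\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $z$ be a matrix over $\cA_1 \ot \cA_2$ and let $\varphi$ be a matrix state on $\cA_2$. The maps $d_1$ and $\varphi$ act on different tensor factors, and $1 \ot \varphi$ is completely contractive on $B(H_1) \ot \cA_2$. Hence, by Lemma \ref{l:partial},
\[
\bL_{D_1}\big( (1 \ot \varphi)(z) \big) = \big\| (1 \ot \varphi)(d_1 \ot 1)(z) \big\| \leq \| (d_1 \ot 1)(z) \| \leq \bL_{D_1 \times D_2}(z) .
\]
The same argument applies to the other factor. So $\bL_{D_1 \times D_2}$ dominates slices with constant one, and Theorem \ref{t:tensor} applies.
\end{proof}

\section{An external product of infinite diameter}
We now prove Theorem \ref{t:counter}. By Rieffel's criterion, \cite[Theorem 1.8]{Rie}, a unital spectral triple $(\cA,H,D)$ is a spectral metric space if and only if $\{a \in \cA \mid \|d(a)\| \leq 1\}$ has totally bounded image in $\cA/\cc$.

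Our example is one of the spectral triples of Christensen and Ivan, \cite{ChIv}. The eigenvalues are chosen large enough to give a spectral metric space, but too small to control maximally entangled projections in the product. Put
\[
n_k := 2^{4^k}, \qquad \lambda_k := n_k^{3/4}, \qquad \cB_k := M_{n_1}(\cc) \ot \cdots \ot M_{n_k}(\cc) \qquad (k \geq 1),
\]
together with $\lambda_0 := 0$ and $\cB_0 := \cc$. The increasing union $\cB := \bigcup_k \cB_k$ is dense in the CAR algebra. Let it act on the GNS space $H$ of its tracial state $\tau$, with cyclic vector $\Omega$, and let $P_k$ be the orthogonal projection onto $\cB_k \Omega$. The selfadjoint operator
\[
D := \sum_{k \geq 1} \lambda_k (P_k - P_{k-1})
\]
has compact resolvent and annihilates $\Omega$. For each $k$ it can be written as
\[
D = \lambda_k - \sum_{j = 0}^{k-1} (\lambda_{j+1} - \lambda_j) P_j + (D - \lambda_k)(1 - P_k) .
\]
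An element $a \in \cB_k$ commutes with $P_j$ for $j \geq k$, and hence with the last term. So $(\cB,H,D)$ is an odd unital spectral triple, with
\begin{equation}\label{eq:der}
d(a) = \sum_{j = 0}^{k-1} (\lambda_{j+1} - \lambda_j) [a,P_j] \qquad \text{for } a \in \cB_k .
\end{equation}

The next lemma is the argument of \cite[Theorem 2.1]{ChIv} with explicit constants.

\begin{lemma}\label{l:metric}
The triple $(\cB,H,D)$ is a spectral metric space.
\end{lemma}
\begin{proof}
Let $a \in \cB$ satisfy $\|d(a)\| \leq 1$. Write $a = \tau(a) + \sum_{k \geq 1} a_k$, where $a_k \in \cB_k$ is determined by $a_k \Omega = (P_k - P_{k-1}) a \Omega$. The sum $d(a)\Omega = \sum_k \lambda_k a_k \Omega$ is orthogonal, so $\|a_k \Omega\| \leq \lambda_k^{-1}$. Now $\cB_k$ is a full matrix algebra of size $n_1 \cdots n_k \leq n_k^{4/3}$. Comparing the operator norm with the Hilbert--Schmidt norm, we get
\[
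\|a_k\| \leq n_k^{2/3} \, \|a_k \Omega\| \leq n_k^{-1/12} .
\]
These bounds are summable and each $\cB_k$ is finite dimensional. The elements $a - \tau(a)$ therefore form a totally bounded set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Fix $k \geq 1$, let $e_{rt} \in \cB_k$ be the matrix units of the factor $M_{n_k}(\cc)$, and put
\[
q_k := \frac{1}{n_k} \sum_{r,t} e_{rt} \ot e_{rt} \in \cB \ot \cB .
\]
This is a projection different from $0$ and $1$, so $\|[q_k]\| = 1/2$.

For $j < k$ we have $P_j e_{rt} P_j = \tau(e_{rt}) P_j$, because $\tau$ is a product state. It follows that
\[
(P_j \ot 1) \, q_k \, (P_j \ot 1) = n_k^{-2} \, (P_j \ot 1) .
\]
Hence $\|q_k (P_j \ot 1)\| = 1/n_k$ and $\|[q_k, P_j \ot 1]\| \leq 2/n_k$. By \eqref{eq:der} we get $\|(d \ot 1)(q_k)\| \leq 2\lambda_k/n_k$, and by symmetry the same bound holds for $(1 \ot d)(q_k)$. Lemma \ref{l:partial} now gives
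\[
\bL_{D \times D}(q_k) \leq 4 \, n_k^{-1/4} \longrightarrow 0 \qquad \text{as } k \to \infty .
\]
The unit ball of $\bL_{D \times D}$ thus has unbounded image in $(\cB \ot \cB)/\cc$. So the external product of $(\cB,H,D)$ with itself is not a spectral metric space, although $(\cB,H,D)$ is one by Lemma \ref{l:metric}.
\end{proof}

\end{document}
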